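\documentclass{amsart}
\usepackage{amssymb,mathtools,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\ff}{\mathfrak f}
\newcommand{\one}{\mathbf 1}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}
\title{Murmurations of an elliptic curve twisted by Dirichlet characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove murmurations over primes for the Dirichlet twists of any elliptic curve over $\mathbb Q$, and of any holomorphic newform with trivial character. No average over conductors is needed: for almost every $q$, the twists by the characters of conductor $q$ already murmurate. In weight $k$ the density is an explicit multiple of $\sqrt y\,J_{k-1}(4\pi\sqrt y)$. For an elliptic curve the amplitude is inversely proportional to the modular degree. The results are unconditional.
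\end{abstract}
\maketitle

\section{Introduction}

He, Lee, Oliver and Pozdnyakov \cite{HLOP} discovered that the Frobenius traces $a_p(E)$ of elliptic curves correlate with the root number when $p$ is comparable to the conductor. The correlation oscillates with the ratio of the two, and is called a \textsl{murmuration}. Murmurations have since been established for several automorphic families, among them Dirichlet characters \cite{LOP}, holomorphic newforms \cite{Z,BBLLD}, and a family on $\mathrm{GL}_n$ \cite{T}.

For families built from elliptic curves, the sum over primes has remained out of reach. Sawin and Sutherland \cite{SS} conjecture a density for curves ordered by height, and prove it with the primes replaced by integers free of small prime factors; see also \cite{K}. Cowan \cite{C} derives murmurations from the ratios conjectures. Dong and Gao \cite{DG} treat quadratic twists of the Rankin--Selberg square of a modular form, but for primes far smaller than the conductor. The difficulty is that a murmuration is no larger than the square-root error in the prime number theorem for one member of the family. The Generalized Riemann hypothesis therefore does not detect it, and further cancellation must come from the family. Families of elliptic curves are thin. About $X^{5/6}$ curves are expected to have conductor at most $X$, and about $X^{1/2}$ of them are quadratic twists of a given curve.

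In this paper we evaluate the sum over primes for the twists of a fixed curve by the characters of a single conductor. This family also has about $X^{1/2}$ members of conductor $X$.

Fix a newform $f$ of weight $k$, level $N$ and trivial character, with Hecke eigenvalues $\lambda(n)$ normalized so that $|\lambda(p)|\le2$. If $f$ is attached to an elliptic curve $E$, then $k=2$ and $\sqrt p\,\lambda(p)=a_p(E)$. Let $\cD(q)$ be the set of primitive characters mod $q$, and let $\phi^*(q)=\#\cD(q)$. For $(q,N)=1$ and $\chi\in\cD(q)$, the function $L(s,f\otimes\chi)$ has conductor $Nq^2$, and we write $\varepsilon(f\otimes\chi)$ for its root number. As in \cite{LOP,SS}, we divide by the root number, and define
\begin{equation}
P_f(y,q)=\frac1{Nq^3}\sum_{\chi\in\cD(q)}\ \sum_{p\le yNq^2}\frac{\sqrt p\,\lambda(p)\chi(p)}{\varepsilon(f\otimes\chi)}\log p .
\end{equation}
Let $R_f>0$ be the residue of $\sum\lambda(n)^2n^{-s}$ at $s=1$. For primes $\ell\nmid N$ put $\nu_\ell=(\ell+1)^2-\ell\lambda(\ell)^2$, and set
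\begin{equation}\label{eq.A}
M_f(y)=2\pi\sqrt y\,J_{k-1}(4\pi\sqrt y),\qquad
A_f(q)=\frac1{R_f}\prod_{\ell\nmid Nq}\Big(1-\frac{\lambda(\ell)^2}{\nu_\ell}\Big)\prod_{\ell\mid q}\frac{\ell^2(\ell+1)}{(\ell-1)\nu_\ell}.
\end{equation}

\begin{theorem}\label{thm.main}
Fix $A,y_0>0$. For $Q\ge2$ we have
\[
\sum_{\substack{q\le Q\\(q,N)=1}}\ \sup_{0<y\le y_0}\left|P_f(y,q)-\frac{\phi^*(q)}qA_f(q)\int_0^yM_f(u)\,du\right|\ll\frac{Q}{(\log Q)^A}.
\]
\end{theorem}

The implied constant depends on $f,A,y_0$ and is ineffective. Applying the Generalized Riemann hypothesis to each twist gives only $P_f(y,q)\ll(\log q)^2$. The saving in Theorem~\ref{thm.main} allows short windows of primes, in which the density itself appears. (Recall that $\cD(q)$ is empty exactly when $q\equiv2\bmod4$.)

\begin{corollary}\label{c.single}
Fix $A,B>0$ and $0<a<b$. Write $X=Nq^2$ and $H=X/(\log X)^B$. For all but $O(Q/(\log Q)^A)$ of the $q\le Q$ with $(q,N)=1$ and $q\not\equiv2\bmod4$, we have, uniformly for $y\in[a,b]$,
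\[
\frac1H\sum_{yX<p\le yX+H}\frac{\log p}{\phi^*(q)}\sum_{\chi\in\cD(q)}\frac{\sqrt p\,\lambda(p)\chi(p)}{\varepsilon(f\otimes\chi)}=A_f(q)M_f(y)+O\big((\log q)^{-B/2}\big).
\]
\end{corollary}

In particular this holds for almost all prime $q$, and $A_f(q)\to A_f(1)$ along the primes. Averaging over $q$ gives the analogue for twists of \cite[Conjecture~1]{SS}, with genuine primes and sharp cutoffs.

\begin{corollary}\label{c.all}
Fix $0<C_1<C_2$, and let $\mathbb E_Q$ be the average over all primitive $\chi$ whose conductor $q\le Q$ is coprime to $N$. Then
\[
\lim_{Q\to\infty}\mathbb E_Q\Bigg[\frac1{Nq^2}\sum_{C_1<p/Nq^2\le C_2}\frac{\sqrt p\,\lambda(p)\chi(p)}{\varepsilon(f\otimes\chi)}\log p\Bigg]
=\frac1{R_f}\prod_{\ell\nmid N}\frac{1-\ell/((\ell-1)\nu_\ell)}{1-\ell^{-2}}\int_{C_1}^{C_2}M_f(u)\,du .
\]
If $q$ is restricted to primes, the same holds with $A_f(1)$ as the constant in front of the integral.
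\end{corollary}

For an elliptic curve we have $\nu_\ell=\#E(\mathbb F_{\ell^2})$, and all these amplitudes are positive, because $a_\ell(E)^2<\ell(\ell+1)$ and $a_2(E)^2\le 4$. Let $\varphi:X_0(N)\to E$ be a modular parametrization with Manin constant $c_\varphi$, and let $\mathrm{area}(E)$ be the covolume of the N\'eron lattice. Rankin's formula for $R_f$ gives
\[
\frac1{R_f}=\frac{\pi c_\varphi^2\,[\mathrm{SL}_2(\mathbb Z):\Gamma_0(N)]}{12\,\mathrm{area}(E)\deg\varphi}.
\]
So the murmuration measures the modular degree.

We know of no earlier proof of murmurations, over primes of the size of the conductor, for a family attached to an elliptic curve over $\mathbb Q$. Our results do not cover every $q$. They also do not settle the conjecture of \cite{SS} or the case of quadratic twists, since almost all of our characters are complex. An archimedean counterpart of $P_f(y,q)$ is the sum of $\lambda(p)e(2\sqrt p)\log p$, for which an asymptotic formula is discussed, under strong hypotheses, in \cite[Appendix~C]{ILS}.

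The proof attaches arbitrary bounded weights to the moduli $q$ and applies Vaughan's identity. The functional equation turns the Type~I sums into a ternary additive problem, which we solve almost up to the full length of the sum. This leaves only Type~II sums with a short M\"obius variable. We treat these by dispersion and reciprocity, in the tradition of \cite{BFI}. Following an idea of Drappeau \cite{D}, we use the large sieve for characters of large conductor and the Kuznetsov formula for the others. The required cancellation then comes from zero-free regions for $L(s,f\times\pi)$. The principle that sums of Kloosterman sums detect modular forms through Rankin--Selberg $L$-functions also underlies \cite{V}.

Section~\ref{s.back} collects the lemmas we need. Theorem~\ref{thm.main} is proved in Section~\ref{s.proof}, and the corollaries in Section~\ref{s.supp}.

\section{Background}\label{s.back}

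\subsection{Conventions}
From now on $Q$ is large, $X=Q^2$ and $\cL=\log Q$. We write $\sigma_0$ for the divisor function, $c_d(n)$ for the Ramanujan sum and $S(m,n;c)$ for the Kloosterman sum. A starred sum runs over invertible classes. The number $A$ is arbitrarily large, $\eta>0$ is arbitrarily small, and exponents written $O(1)$ are absolute. We fix a smooth $\rho:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We define $\mu_f$ and $\Lambda_f$ by
\[
\frac1{L(s,f)}=\sum\mu_f(n)n^{-s},\qquad-\frac{L'}{L}(s,f)=\sum\Lambda_f(n)n^{-s}.
\]
Thus $\mu_f$ is supported on cubefree integers, and $\Lambda_f(p)=\lambda(p)\log p$.

For $P\ge2$, call a function $V$ on $(0,\infty)^r$ \textsl{$P$-tame} if it is supported in $[1/P,P]^r$ and its derivatives of order $j$ are $\ll_jP^{j+1}$. Mellin inversion gives $V(x)=\int\widetilde V(t)x^{it}dt$ with $\int(1+|t|)^j|\widetilde V(t)|dt\ll_j P^{O(j+1)}$.

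Our estimates are allowed to lose a factor $P^{O(1)}$. We may therefore replace $P$ by $P^{O(1)}$ and separate variables by Mellin inversion. We may also assume $P\le Q^\delta$ for a small absolute $\delta>0$, since otherwise the estimates are trivial.

Suppose that we want to save $\cL^{-A}$, and that the terms in which some parameter exceeds $P_1$ save $(P\cL)^{O(1)}P_1^{-1/3}$. We then take $P_1$ to be a large power of $\cL$, discard those terms, and replace $P$ by $PP_1$. We call this \textsl{truncating} the parameter. After truncation it is enough to treat each remaining value of the parameter separately.

\subsection{Lemmas on Dirichlet characters}
For $(q,N)=1$ define
\[
\kappa_q(n)=\frac1q\sum_{\chi\in\cD(q)}\frac{\chi(n)}{\varepsilon(f\otimes\chi)} .
\]
We have $\varepsilon(f\otimes\chi)=\varepsilon(f)\chi(N)\tau(\chi)^2/q$, where $\varepsilon(f)=\pm1$ and $\tau(\chi)$ is the Gauss sum \cite[\S14.8]{IK}. We also recall that
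\begin{equation}\label{eq.orth}
\sum_{\chi\in\cD(q)}\chi(x)=\sum_{\substack{dr=q\\x\equiv1\bmod r}}\mu(d)\phi(r)\qquad\text{for }(x,q)=1.
\end{equation}

\begin{lemma}\label{l.kappa}
If $(m,q)=1$, then for every $n$
\[
\kappa_q(mn)=\frac{\varepsilon(f)}{q^2}\sum_{\substack{dr=q\\(d,r)=1}}\mu^2(d)\phi(r)\,c_d(n)\,S(n,m\overline{Nd^2};r).
\]
In particular, $\kappa_q(n)=\sum^*_{a\bmod q}c(a,q)e(an/q)$ with $|c(a,q)|\le1/q$.
\end{lemma}

\begin{proof}
We have $1/\varepsilon(f\otimes\chi)=\varepsilon(f)\overline\chi(N)\tau(\overline\chi)^2/q$, and $\chi(n)\tau(\overline\chi)=\sum^*_a\overline\chi(a)e(an/q)$ for every $n$. Hence \eqref{eq.orth} gives
\[
\kappa_q(mn)=\frac{\varepsilon(f)}{q^2}\sum_{dr=q}\mu(d)\phi(r)\sums_{\substack{a,b\bmod q\\Nab\equiv m\bmod r}}e\Big(\frac{an+b}q\Big).
\]
If a prime $\ell$ divides $(d,r)$, the shift $b\mapsto b+q/\ell$ shows that the inner sum vanishes. Otherwise it equals $\mu(d)c_d(n)S(n,m\overline{Nd^2};r)$, by the Chinese remainder theorem. For the last claim take $m=1$ and use $\sum_{r\mid q}\phi(r)=q$.
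\end{proof}

\begin{lemma}\label{l.ms}
Let $\cS\subset(Q,2Q]$ be a set of integers coprime to $N$, let $|w_q|\le1$ and $x_q\in\mathbb R$, and let $I$ be an interval of length $H\ge1$. Then
\[
\sum_{n\in I}\Big|\sum_{q\in\cS,\ x_q\ge n}w_q\kappa_q(n)\Big|^2\ll\frac{H|\cS|}Q+|\cS|^2\cL .
\]
\end{lemma}

\begin{proof}
Insert the expansion from Lemma~\ref{l.kappa} and open the square. The terms with $a/q=a'/q'$ give the first summand. In the other terms the sum over $n$ is geometric, so it is $\ll\|a/q-a'/q'\|^{-1}$. For given $q,q'$, each multiple of $1/[q,q']$ occurs at most $(q,q')$ times as $a/q-a'/q'$ mod $1$. So each pair $q,q'$ contributes $O(\cL)$.
\end{proof}

\subsection{Lemmas on Rankin--Selberg $L$-functions}
Let $\pi$ be either a unitary cuspidal representation of $\mathrm{GL}_2/\mathbb Q$ with central character of finite order, or an isobaric sum $\chi_1|\cdot|^{it}\boxplus\chi_2|\cdot|^{-it}$, with $\chi_1,\chi_2$ Dirichlet characters and $t$ real. Suppose that its analytic conductor is at most $P$. For each $\eta>0$ there is $c=c(f,\eta)>0$ such that
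\begin{equation}\label{eq.zf}
\frac1{L(s,f\times\pi)}\text{ is holomorphic and }\ll(P|s|)^{O(1)}\quad\text{for }\ \mathrm{Re}\,s\ge1-c(P|s|)^{-\eta},\ \ \tfrac34\le\mathrm{Re}\,s\le2.
\end{equation}
Indeed, $f$ is self-dual, so the de la Vall\'ee Poussin region holds with at most one real exception \cite[Theorem~A.1]{H}. If $\pi$ is cuspidal, an exceptional zero is a zero of the $L$-function of a character of order at most $2$, either of $\mathbb Q$ or of the CM field of $f$ \cite[Theorem~A]{RW}. Siegel's theorem applies to it. If $\pi$ is not cuspidal, the $L$-function is a product of translates of two twists of $L(s,f)$, and these have no exceptional zero \cite{HR}. The bound in \eqref{eq.zf} then follows from convexity and the Borel--Carath\'eodory inequality, after reducing $c$.

\begin{lemma}\label{l.sw}
Let $\pi$ be as above, let $K\le P$ be a multiple of its conductor, and let $V$ be $P$-tame. For $x\ge2$,
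\[
\sum_{(m,K)=1}\mu_f(m)\lambda_\pi(m)V(m/x)\ll P^{O(1)}x(\log x)^{-A}.
\]
\end{lemma}

\begin{proof}
Cauchy's inequality and the Rankin--Selberg bound give the estimate $x(P\log x)^{O(1)}$. So we may assume $P\le(\log x)^{A+O(1)}$. By the Kim--Sarnak bound \cite{KS},
\[
\sum_{(m,K)=1}\mu_f(m)\lambda_\pi(m)m^{-s}=\frac{G(s)}{L(s,f\times\pi)},
\]
where $G$ is holomorphic and $\ll P^{O(1)}$ for $\mathrm{Re}\,s\ge3/4$. Write the sum as a Mellin integral on $\mathrm{Re}\,s=1+1/\log x$, and cut it off at height $(\log x)^B$, with $B$ large in terms of $A$. By \eqref{eq.zf} with $\eta$ small, we may move the remaining segment to $\mathrm{Re}\,s=1-(\log x)^{-1/2}$.
\end{proof}

\begin{lemma}\label{l.mt}
Put $\mu_1(m)=\mu_f(m)\rho(m/X^{1/10})$. For $(q,N)=1$ and $v\ge1$,
\[
\sum_{(m,q)=1}\frac{\mu_1(m)\lambda(mv)}m\ll\frac{\sigma_0(qv)^{O(1)}}{\cL^{A}},\qquad
-\sum_{(m,q)=1}\frac{\mu_1(m)\lambda(m)\log m}m=A_f(q)+O\Big(\frac{\sigma_0(q)^{O(1)}}{\cL^{A}}\Big).
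\]
\end{lemma}

\begin{proof}
Let $D_{q,v}(s)=\sum_{(m,q)=1}\mu_f(m)\lambda(mv)m^{-s}$. Comparing Euler factors shows that $D_{q,v}(s)L(s,f\times f)$ is holomorphic and $\ll\sigma_0(qv)^{O(1)}$ for $\mathrm{Re}\,s\ge3/4$. The Mellin transform of $\rho$ has a simple pole of residue $1$ at $0$. Moving contours as in Lemma~\ref{l.sw}, we find that the two sums equal $D_{q,v}(1)$ and $D_{q,1}'(1)$, up to the stated errors. The pole of $L(s,f\times f)$ gives $D_{q,v}(1)=0$.

Now let $Z(s)=\sum\lambda(n)^2n^{-s}$. Then $R_fD'_{q,1}(1)$ is the value at $s=1$ of $D_{q,1}(s)Z(s)$, whose Euler product converges absolutely there. The factors at $\ell\mid N$ are $1$. For $\ell\nmid N$, the factors of $D_{1,1}$ and $Z$ at $s=1$ are
\begin{equation}\label{eq.local}
D_\ell=1-\frac{\lambda(\ell)^2}\ell+\frac{\lambda(\ell)^2-1}{\ell^2},\qquad Z_\ell=\frac{\ell^2(\ell+1)}{(\ell-1)\nu_\ell},\qquad\text{so that}\quad D_\ell Z_\ell=1-\frac{\lambda(\ell)^2}{\nu_\ell}.
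\end{equation}
Hence $D'_{q,1}(1)=A_f(q)$.
\end{proof}

For a character $\psi$ mod $L$ and $L\mid c$, let $S_\psi(m,m';c)=\sum^*_{x\bmod c}\psi(x)e((mx+m'\overline x)/c)$.

\begin{lemma}\label{l.kuz}
Let $L,g\le P$, let $V_1,V_2,V_3$ be $P$-tame, and let $M\ge2$. Then
\[
\sum_{L\mid c}\frac{V_3(c/M)}c\sum_{g\mid m,\ g\mid m'}\mu_f(m)\mu_f(m')V_1\Big(\frac mM\Big)V_2\Big(\frac{m'}M\Big)S_\psi(m,m';c)\ll\frac{P^{O(1)}M^2}{(\log M)^{A}}.
\]
\end{lemma}

\begin{proof}
We may assume that $P$ is at most a small power of $M$. On the support, $z=4\pi\sqrt{mm'}/c$ lies between $P^{-O(1)}$ and $P^{O(1)}$. Insert a redundant tame cutoff in $z$ and apply Mellin inversion to $V_3$. Since $c/M=(4\pi/z)\sqrt{m/M}\sqrt{m'/M}$, this replaces $V_3(c/M)$ by a tame function $\Phi(z)$, and changes $V_1,V_2$ to other tame functions.

The Kuznetsov formula with nebentypus \cite[\S4]{D} has the shape
\[
\sum_{L\mid c}\frac{S_\psi(m,m';c)}c\,\Phi\Big(\frac{4\pi\sqrt{mm'}}c\Big)=\int\widehat\Phi(F)\,\overline{a_F(m)}\,a_F(m')\,dF .
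\]
Here $F$ runs over orthonormal bases of holomorphic cusp forms, Maass cusp forms and Eisenstein series of level $L$, and the $a_F(m)$ are normalized Fourier coefficients. Let $t_F$ be the weight if $F$ is holomorphic, and one plus the absolute value of the spectral parameter otherwise. Integration by parts in the Bessel transforms, and the spectral large sieve, give
\begin{equation}\label{eq.spec}
\widehat\Phi(F)\ll_jP^{O(j+1)}t_F^{-j},\qquad\int_{t_F\le T}|a_F(m)|^2dF\ll(TLm)^{O(1)}.
\end{equation}
We choose bases of eigenfunctions for the Hecke operators away from $L$; see \cite{Y} for the Eisenstein series. Each $F$ then belongs to some $\pi$ as above, of analytic conductor $\ll(Lt_F)^{O(1)}$, and $a_F(m_1m_2)=a_F(m_1)\lambda_\pi(m_2)$ whenever $(m_2,m_1L)=1$.

Write $m=m_1m_2$ with $m_1\mid(gL)^\infty$ and $(m_2,gL)=1$. If $\mu_f(m)\neq0$, then $m_1\mid(gL)^2$. Applying Lemma~\ref{l.sw} to the sum over $m_2$ gives
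\[
\sum_{g\mid m}\mu_f(m)a_F(m)V_2(m/M)\ll(Pt_F)^{O(1)}M(\log M)^{-A}\sum_{m_1\mid(gL)^2}|a_F(m_1)|.
\]
The same bound holds with $\overline{a_F}$ and $V_1$. The lemma follows from \eqref{eq.spec} with $j$ a large absolute constant.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{s.proof}

Let $|w_q|\le1$ be supported on the $q\in(Q,2Q]$ coprime to $N$. For a sequence $b(n)$ and a function $V$, put
\[
\cB(b;V)=\sum_qw_q\sum_nb(n)V(n/X)\kappa_q(n),\qquad
I_q(V)=\frac{2\pi}{q\sqrt N}\int_0^\infty V(x/X)J_{k-1}\Big(4\pi\sqrt{\frac x{Nq^2}}\Big)dx .
\]
If $V$ is $P$-tame, then $I_q(V)\ll P^{O(1)}Q$. We first prove a smooth form of the theorem.

\begin{proposition}\label{p.smooth}
If $V$ is $P$-tame, then
\[
\cB(\Lambda_f;V)=\sum_qw_q\frac{\phi^*(q)}qA_f(q)I_q(V)+O\big(P^{O(1)}X\cL^{-A}\big).
\]
\end{proposition}

Let $\mu_1$ be as in Lemma~\ref{l.mt}, and let $\mu_2=\mu_f-\mu_1$. Write $\Lambda_f=\Lambda_1+\Lambda_2$, where $\Lambda_1$ is the restriction to $n\le X^{4/5}$. From $\mu_f*\lambda=\one_{n=1}$ and $\Lambda_f*\lambda=\lambda\log$ we obtain Vaughan's identity
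\begin{equation}\label{eq.vaughan}
\Lambda_f=\Lambda_1+\underbrace{\mu_1*(\lambda\log)-\mu_1*\Lambda_1*\lambda}_{b_{\mathrm I}}+\underbrace{\mu_2*\Lambda_2*\lambda}_{b_{\mathrm{II}}}.
\end{equation}
The support of $V$ gives $\cB(\Lambda_1;V)=0$. We will show that $b_{\mathrm I}$ gives the main term of Proposition~\ref{p.smooth}, and that $b_{\mathrm{II}}$ falls into the error term.

\subsection{Analysis of $\cB(b_{\mathrm I};V)$}

\begin{lemma}\label{l.I}
If $\gamma(m)\ll X^\eta$ is supported on $m\le2X^{9/10}$, then
\[
\cB(\gamma*\lambda;V)=\sum_qw_q\frac{\phi^*(q)}qI_q(V)\sum_{(m,q)=1}\frac{\gamma(m)\lambda(m)}m+O\big(P^{O(1)}X^{19/20+O(\eta)}\big).
\]
\end{lemma}

\begin{proof}
Put $\check V(z)=2\pi\int V(u)J_{k-1}(4\pi\sqrt{uz})du$. The functional equation of $L(s,f\otimes\chi)$ gives
\[
\frac1{\varepsilon(f\otimes\chi)}\sum_n\lambda(n)\chi(n)V\Big(\frac{mn}X\Big)=\frac X{mq\sqrt N}\sum_n\lambda(n)\overline\chi(n)\check V\Big(\frac{nX}{mNq^2}\Big).
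\]
Multiply by $w_q\gamma(m)\chi(m)/q$, and sum over $\chi$, $m$ and $q$. The terms with $n=m$ give the main term.

For the terms with $n\ne m$, restrict to $M/2<m\le M$. Integration by parts in $\check V$ lets us discard $n>Z$, where $Z=P^{O(1)}X^\eta M$. On the imaginary axis, the Mellin transform of $\check V$ is a Mellin transform of $V$ times a gamma quotient of polynomial growth. We may therefore replace $\check V(z)$ by $z^{it}$, provided our bounds are polynomial in $t$.

Now apply \eqref{eq.orth}. When $q=dr$ and $r\mid n-m$, the condition $(mn,q)=1$ is equivalent to $(m,r)=(mn,d)=1$. We detect $(m,r)=1$ by $\sum_{g\mid(m,r)}\mu(g)$. Since $\phi(r)/q\le1/d$, the terms in question are
\begin{equation}\label{eq.tern}
\ll Q\sum_{d\le2Q}\frac1d\sum_{g\le M}\Big|\int_0^1F_1(\theta)F_2(-\theta)F_3(-\theta)\,d\theta\Big|.
\end{equation}
Here, for some bounded $w'_r$ depending on $d$ and $t$,
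\[
F_1(\theta)=\sum_{\substack{n\le Z\\(n,d)=1}}\lambda(n)n^{it}e(n\theta),\quad
F_2(\theta)=\sum_{\substack{M/2<m\le M\\g\mid m,\ (m,d)=1}}\frac{\gamma(m)}{m^{1+it}}e(m\theta),\quad
F_3(\theta)=\sum_{0<|j|\le Z}e(j\theta)\sum_{g\mid r\mid j}w'_r .
\]
Wilton's bound states that $\sum_{n\le z}\lambda(n)e(n\theta)\ll z^{1/2}\log2z$, uniformly in $\theta$ \cite[Theorem~5.3]{I}. Detecting $(n,d)=1$ by M\"obius inversion and additive characters, we deduce $F_1\ll(1+|t|)X^{\eta}Z^{1/2}$. Parseval's identity gives $\|F_2\|_2\ll X^\eta(Mg)^{-1/2}$ and $\|F_3\|_2\ll X^\eta(Z/g)^{1/2}$. Hence \eqref{eq.tern} is $\ll(1+|t|)P^{O(1)}X^{O(\eta)}QM^{1/2}$, and $QM^{1/2}\ll X^{19/20}$.
\end{proof}

Writing $\log n=\log(mn/X)+\log(X/m)$, we have
\[
\cB(b_{\mathrm I};V)=\cB(\mu_1*\lambda;V\log)+\cB\big((\mu_1\log(X/\cdot))*\lambda;V\big)-\cB\big((\mu_1*\Lambda_1)*\lambda;V\big).
\]
Apply Lemma~\ref{l.I} to each term, and evaluate the inner sums by Lemma~\ref{l.mt}. In the third term the inner sum is
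\[
\sum_{(v,q)=1}\frac{\Lambda_1(v)}{v}\sum_{(m,q)=1}\frac{\mu_1(m)\lambda(mv)}m\ll\sigma_0(q)^{O(1)}\cL^{1-A}.
\]
Only the factor $-\log m$ in the second term gives a main term, and we obtain
\begin{equation}\label{eq.I}
\cB(b_{\mathrm I};V)=\sum_qw_q\frac{\phi^*(q)}qA_f(q)I_q(V)+O\big(P^{O(1)}X\cL^{-A}\big).
\end{equation}

\subsection{A mean value of Kloosterman sums}
The next lemma is the main step.

\begin{lemma}\label{l.disp}
Suppose that $D,g\le P$, $Q/P\le R\le Q$, $Q^{1/10}\le M\le Q^{1/2}$ and $X/M\le Y\le PX/M$. Let $|w_r|\le1$ be supported on the $r\in(R,2R]$ coprime to $D$. Let $\alpha_m=\one_{g\mid m}\mu_f(m)V_0(m/M)$, where $V_0$ is $P$-tame and supported in $[\frac12,2]$. Then
\[
\sum_{n\le Y}\Big|\sum_r\frac{w_r}r\sum_m\alpha_mS(n,m\overline D;r)\Big|^2\ll P^{O(1)}YM^2\cL^{-A}.
\]
\end{lemma}

\begin{proof}
\textsl{Poisson summation.} Put $\widehat\alpha(\theta)=\sum\alpha_me(m\theta)$. Choose an even Schwartz function $U\ge\one_{[0,1]}$ whose Fourier transform $\widehat U$ is supported in $[-1,1]$. Majorize the sum by inserting $U(n/Y)$, open the square, and apply Poisson summation in $n$. The result is
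\begin{equation}\label{eq.pois}
Y\sum_{a/r,\ a'/r'}\frac{w_r\overline{w_{r'}}}{rr'}\,\widehat U\Big(\frac{Yh}{rr'}\Big)\,\widehat\alpha\Big(\frac br\Big)\overline{\widehat\alpha\Big(\frac{b'}{r'}\Big)},\qquad h=ar'-a'r .
\end{equation}
The sum is over pairs of reduced fractions modulo simultaneous translation by integers, with $Dab\equiv1\bmod r$ and $Da'b'\equiv1\bmod r'$. Only $|h|\le4M$ contributes.

Given $h$, either fraction determines the other in $O(1)$ ways. By the additive large sieve, each $h$ therefore contributes
\[
\ll\frac Y{R^2}\sum_{r\le 2R}\ \sums_{b\bmod r}|\widehat\alpha(b/r)|^2\ll(P\cL)^{O(1)}YM .
\]
Thus the terms with $|h|\le2M/P_1$ contribute $(P\cL)^{O(1)}YM^2/P_1$. We truncate by inserting the factor $1-\rho(P_1|h|/M)$. The terms with $h<0$ are the complex conjugates of those with $h>0$, so we assume $h>0$.

\textsl{Reciprocity.} Attach to $a/r$ the matrix
\[
\sigma=\begin{pmatrix}a\sqrt D&\beta/\sqrt D\\r\sqrt D&b\sqrt D\end{pmatrix},\qquad Dab-\beta r=1,
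\]
which is determined up to an integer translation on the right. Define $\sigma'$ in the same way. Then
\[
\omega=\sigma^{-1}\sigma'=\begin{pmatrix}x&*\\c&\overline x\end{pmatrix}\in\Gamma_0(D),\qquad c=Dh .
\]
Conversely, $\sigma\omega$ has the same shape as $\sigma$ for every $\omega\in\Gamma_0(D)$. The bottom rows of $\sigma'=\sigma\omega$ and $\sigma=\sigma'\omega^{-1}$ give $r'=xr+bc$ and $r=\overline xr'-b'c$.

Translating $\sigma$ and $\sigma'$ on the right reduces $x$ and $\overline x$ mod $c$, and $\sigma$ is determined by $(r,b)$ up to translation on the left. Hence the pairs in \eqref{eq.pois} with $h>0$ correspond bijectively to the quadruples $(c,x\bmod c,r,r')$ with $c>0$ and
\begin{equation}\label{eq.cond}
D\mid c,\qquad(x,c)=1,\qquad r'\equiv xr\bmod c,\qquad\Big(r,\frac{r'-xr}c\Big)=1 .
\end{equation}
Moreover,
\[
\widehat\alpha\Big(\frac br\Big)\overline{\widehat\alpha\Big(\frac{b'}{r'}\Big)}=\sum_{m,m'}\alpha_m\overline{\alpha_{m'}}\,e\Big(-\frac{mx+m'\overline x}c\Big)e\Big(\frac{mr'}{cr}+\frac{m'r}{cr'}\Big).
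\]
After the truncation, $c/M$ lies between $P^{-O(1)}$ and $P^{O(1)}$. So the last exponential, together with all the smooth weights, agrees with a tame function of $(c/M,m/M,m'/M,r/R,r'/R)$. We separate these variables. It remains to show that
\begin{equation}\label{eq.T}
T=\frac1{R^2}\sum_{c,x,r,r'}V_3\Big(\frac cM\Big)w_rw'_{r'}Z(x,c)\ll P^{O(1)}M^2\cL^{-A},\qquad Z(x,c)=\widehat\alpha_1\Big(-\frac xc\Big)\widehat\alpha_2\Big(-\frac{\overline x}c\Big).
\end{equation}
Here the sum is subject to \eqref{eq.cond}, the function $V_3$ is tame, the sequences $w,w'$ are bounded and supported in $(R,2R]$, and $\alpha_1,\alpha_2$ have the same form as $\alpha$. By Cauchy's inequality and Parseval's identity mod $c$,
\begin{equation}\label{eq.Z}
\sums_{x\bmod c}|Z(x,c)|\ll\mathcal Z:=(P\cL)^{O(1)}M^2 .
\end{equation}
Note also that $PM/R$ is a negative power of $Q$.

\textsl{Common factors.} Detect the last condition in \eqref{eq.cond} by summing $\mu(e_1)$ over common divisors $e_1$. Then $e_1$ divides $r$ and $r'$, and $r'/e_1\equiv xr/e_1\bmod c$. Put $e_2=(r/e_1,c)=(r'/e_1,c)$ and $e_0=e_1e_2$, and write $r=e_0s$, $r'=e_0s'$, $c=e_2c_1$. The conditions on $s,s'$ become
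\[
(ss',c_1)=1,\qquad s'\equiv xs\bmod c_1 .
\]
There are $\ll(R/e_0)(R/(e_0c_1)+1)$ such pairs. By \eqref{eq.Z}, given $e_1$ and $e_2$ contribute
\[
\ll\mathcal Z\Big(\frac{\cL}{e_0^{2}}+\frac{PM}{e_0R}\Big)
\]
to $T$. The second summand is negligible after summing over $e_0\le2R$, and the first lets us truncate $e_0$. So we may fix $e_1,e_2\le P$.

\textsl{Characters of large conductor.} Detect $s'\equiv xs$ by characters mod $c_1$. Each is induced by some $\psi\in\cD(\ff)$, where $c_1=\ff j$. With $c=e_2\ff j$, we must bound
\begin{equation}\label{eq.chars}
\sum_{\ff,j:\ D\mid c}\frac{V_3(c/M)}{\phi(\ff j)}\sum_{\psi\in\cD(\ff)}W_j(\psi)W_j'(\overline\psi)\sums_{x\bmod c}\psi(x)Z(x,c),
\qquad W_j(\psi)=\frac1R\sum_{(s,j)=1}w_{e_0s}\psi(s),
\end{equation}
where $W'_j$ is defined similarly from $w'$. For each $j$, the multiplicative large sieve gives
\[
\sum_{\ff\le2F}\sum_{\psi\in\cD(\ff)}|W_j(\psi)W'_j(\overline\psi)|\ll\frac{F^2}R+1 .
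\]
By \eqref{eq.Z}, the range $F<\ff\le2F$ therefore contributes $\ll\mathcal Z\cL^2(F/R+1/F)$. Since $F\le PM$, we may truncate $\ff$. So we fix $\ff\le P$ and $\psi$.

\textsl{Characters of small conductor.} Open $W_j$ and $W'_j$, and write
\[
\frac{\one_{(j,ss')=1}}{\phi(\ff j)}=\frac1{\phi(\ff)j}\sum_{i\mid j}\vartheta_{s,s'}(i).
\]
Here $\vartheta_{s,s'}$ is multiplicative and supported on squarefree integers. Its value at a prime $\ell$ is $-1$ if $\ell\mid ss'$, is $0$ if $\ell\nmid ss'$ and $\ell\mid\ff$, and is $1/(\ell-1)$ otherwise. In particular,
\[
\frac1{R^2}\sum_{s,s'\le2R}|\vartheta_{s,s'}(i)|\ll\sum_{i_1i_2i_3=i}\frac1{i_1i_2\phi(i_3)}\ll i^{-1/2}.
\]
By \eqref{eq.Z}, a given $i$ contributes $\ll\mathcal Z\cL\,i^{-3/2}$ to \eqref{eq.chars}, so we may truncate $i$. For fixed $i\le P$, the sums over $s$ and $s'$ no longer involve $j$. What remains is $P^{O(1)}$ times
\[
\sum_{L\mid c}\frac{V_3(c/M)}c\sum_{m,m'}\alpha_{1,m}\alpha_{2,m'}S_\psi(m,m';c),\qquad L=[D,e_2\ff i].
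\]
Lemma~\ref{l.kuz} bounds this by $P^{O(1)}M^2\cL^{-A}$, which proves \eqref{eq.T}.
\end{proof}

\subsection{Analysis of $\cB(b_{\mathrm{II}};V)$}
The sequence $\Lambda_2*\lambda$ is supported on $n>X^{4/5}$, so the variable $m$ of $\mu_2$ lies in $(X^{1/10},PX^{1/5}]$. Apply a smooth dyadic partition of unity to $m$, and separate the variables in $V(mn/X)$. It is then enough to bound
\begin{equation}\label{eq.II}
\sum_qw_q\sum_m\sum_{n\le Y}\alpha_m\beta_n\kappa_q(mn),\qquad\alpha_m=\mu_f(m)V_0(m/M),\quad Y=2PX/M .
\end{equation}
Here $X^{1/10}\ll M\ll PX^{1/5}$, the function $V_0$ is tame and supported in $[\frac12,2]$, and $\beta_n\ll\sigma_0(n)^{O(1)}\cL$.

The terms with $(m,q)>1$ vanish. Insert Lemma~\ref{l.kappa}, and detect $(m,q)=1$ by $\sum_{g\mid(m,q)}\mu(g)$. Then \eqref{eq.II} is at most $\sum_{d\le2Q}\sum_{g\le2M}|\Sigma_{d,g}|$, where
\[
\Sigma_{d,g}=\frac1{d^2}\sum_{n\le Y}\beta_nc_d(n)\sum_r\frac{w''_r}r\sum_{g\mid m}\alpha_mS(n,m\overline{Nd^2};r).
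\]
The weights satisfy $|w''_r|\le1$, and are supported on the $r\in(Q/d,2Q/d]$ with $(r,Nd)=1$ and $g\mid dr$.

These $r$ are multiples of $g/(g,d)\ge g/d$. Hence the reduced fractions with such denominators are spaced at least $dg/(4Q^2)$ apart. Since $|c_d(n)|\le(n,d)$, we also have
\[
\sum_{n\le Y}|\beta_nc_d(n)|^2\ll Yd\,(\sigma_0(d)\cL)^{O(1)},\qquad\sum_{g\mid m}|\alpha_m|^2\ll\frac Mg(P\sigma_0(g)\cL)^{O(1)}.
\]
Open the Kloosterman sum, and apply Cauchy's inequality and the additive large sieve to both factors. This gives
\begin{align*}
\Sigma_{d,g}&\ll(P\cL\sigma_0(dg))^{O(1)}\frac1{dQ}\Big(Y+\frac{Q^2}{dg}\Big)^{1/2}\Big(M+\frac{Q^2}{dg}\Big)^{1/2}\Big(\frac{YMd}g\Big)^{1/2}\\
&\ll(P\cL\sigma_0(dg))^{O(1)}\Big(\frac Q{(dg)^{1/2}}+\frac{QY^{1/2}}{dg}+\frac X{(dg)^{3/2}}\Big).
\end{align*}
Summed over $d$ and $g$, the first two terms give $P^{O(1)}X^{19/20+\eta}$. The third lets us truncate $dg$. For fixed $d,g\le P$, apply Cauchy's inequality in $n$, and then Lemma~\ref{l.disp} with $D=Nd^2$ and $R=Q/d$. We obtain $\Sigma_{d,g}\ll P^{O(1)}X\cL^{-A}$. Therefore
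\[
\cB(b_{\mathrm{II}};V)\ll P^{O(1)}X\cL^{-A}.
\]
Together with \eqref{eq.vaughan} and \eqref{eq.I}, this proves Proposition~\ref{p.smooth}.

\subsection{Sharp cutoffs}
By dyadic decomposition, it suffices to prove Theorem~\ref{thm.main} for $q\in(Q,2Q]$. For each $q$, choose $y_q$ at which the difference in the theorem is at least half its supremum. Put $x_q=y_qNq^2$ and $V_q^\sharp(u)=\sqrt u\,\one_{u\le x_q/X}$. Then
\[
\frac{Nq^2}QP_f(y_q,q)=\sum_p\Lambda_f(p)V^\sharp_q(p/X)\kappa_q(p),\qquad\frac{Nq^2}Q\int_0^{y_q}M_f(u)\,du=I_q(V^\sharp_q).
\]
Choosing $w_q$ to remove the absolute values, we see that it is enough to prove
\begin{equation}\label{eq.goal}
\sum_qw_q\Big(\sum_p\Lambda_f(p)V_q^\sharp(p/X)\kappa_q(p)-\frac{\phi^*(q)}qA_f(q)I_q(V_q^\sharp)\Big)\ll X\cL^{-A}.
\end{equation}
By Cauchy's inequality and Lemma~\ref{l.ms}, including the higher prime powers costs $O(X^{3/4}\cL^2)$.

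Let $\Delta=\cL^{-B}$. For $0\le j\ll1/\Delta$, let $\cS_j$ be the set of $q$ with $j\Delta<x_q/X\le(j+1)\Delta$. For $j\le3$ put $V^\flat_j=0$. For $j\ge4$, let $V^\flat_j(u)$ be $\sqrt u$ times a bounded $\Delta^{-O(1)}$-tame function that is supported in $[\Delta,j\Delta]$ and equal to $1$ on $[2\Delta,(j-1)\Delta]$.

For $q\in\cS_j$, the difference $V^\sharp_q-V^\flat_j$ is $\one_{u\le x_q/X}$ times a bounded function that is independent of $q$ and supported on two intervals of length $O(\Delta)$. By Cauchy's inequality and Lemma~\ref{l.ms}, replacing $V^\sharp_q$ by $V^\flat_j$ changes the sums over prime powers in \eqref{eq.goal} by
\[
\ll\sum_j(\Delta X)^{1/2}\cL\Big(\frac{\Delta X|\cS_j|}Q+|\cS_j|^2\cL\Big)^{1/2}\ll\Delta^{1/2}X\cL^2 .
\]
Since $A_f(q)\ll(\log\log3q)^{O(1)}$, the main terms change by $O(\Delta X\cL)$. Take $B=2A+4$. Finally, apply Proposition~\ref{p.smooth} to each $\cS_j$ and $V^\flat_j$, with a sufficiently large exponent in place of $A$. This proves \eqref{eq.goal}, and hence Theorem~\ref{thm.main}. \qed

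\section{Short windows and averages over conductors}\label{s.supp}

\begin{proof}[Proof of Corollary~\ref{c.single}]
Apply Theorem~\ref{thm.main} with exponent $A+3B$ and $y_0=b+1$. Outside a set of $O(Q\cL^{-A})$ moduli, we have $q>\sqrt Q$ and the supremum in the theorem is at most $\cL^{-3B}$. Put $h=(\log Nq^2)^{-B}$. The left side of the corollary equals
\[
\frac q{\phi^*(q)}\cdot\frac{P_f(y+h,q)-P_f(y,q)}h .
\]
The result follows because $M_f$ is smooth on $[a,b+1]$, and both $q/\phi^*(q)$ and $A_f(q)$ are $\ll(\log\log3q)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.all}]
The family has $\asymp Q^2$ members, or $\asymp Q^2/\cL$ if $q$ is prime. Multiplying the terms of Theorem~\ref{thm.main} by $q$, we are reduced to finding the mean of $A_f(q)$ with the weights $\phi^*(q)$. Over primes $q$ this mean is $A_f(1)$.

For general $q$, recall that $\sum\phi^*(q)q^{-s}=\zeta(s-1)/\zeta(s)^2$. So the conditions $\ell\nmid q$, for finitely many primes $\ell\nmid N$, are asymptotically independent, with probabilities $u_\ell=(1-\ell^{-1})(1-\ell^{-2})^{-2}$. The factor at $\ell$ in \eqref{eq.A} is $1+O(\ell^{-2}+\ell^{-1}\one_{\ell\mid q})$. Hence the product over $\ell>z$ tends to $1$ in mean as $z\to\infty$, uniformly in $Q$. By \eqref{eq.local}, the mean of the factor at $\ell$ is
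\[
Z_\ell\,(u_\ell D_\ell+1-u_\ell)=\frac{1-\ell/((\ell-1)\nu_\ell)}{1-\ell^{-2}}. \qedhere
\]
\end{proof}

\end{document}
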